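# A short construction of a space block finitely universal for monotone bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odell and Schlumprecht constructed a reflexive space with a basis in each of whose block bases every monotone basis is block finitely represented. We give a short and elementary proof of their theorem, using a different space.

## §1. Introduction

In 1977 Maurey and Rosenthal [MR] found a normalized weakly null sequence all of whose subsequences contain the summing basis block finitely. They asked whether the same can happen with block bases in place of subsequences. Gowers and Maurey [GM] later built a space with no unconditional basic sequence, and the question itself was answered by Odell and Schlumprecht [OS2]. Having treated 1-unconditional bases in [OS1], they produced a reflexive space with a monotone basis such that *every* finite monotone basis is $(1+\varepsilon)$-equivalent to a block basis of any given block basis. We reprove this theorem, together with its asymptotic form.

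The norm of [OS2] has three layers: averages, coded sums of averages, and coded sums of these. Its analysis uses Krivine's theorem, the non-distortability of $\ell_1$, Pták's theorem, and several rounds of spreading models, with a case distinction at each round. None of these tools is needed below. We use no averaging layer, and obtain instead seminorms $\|\cdot\|_j$ whose supremum $\|\cdot\|$ satisfies

$$\|x\|_j\le \frac{\|x\|}{m_j}+n_j\sup_{w>\min\operatorname{supp}x}\|x\|_w . \tag{1.1}$$

This one inequality does two jobs. It shows that functionals of arbitrarily large weight act on every normalized block basis, which gives the lower estimates. It also gives the upper estimates, since its first term can be absorbed. No estimate requires an induction on the way a functional is built. The only theorem we quote is James' criterion for reflexivity.

Most of the ingredients have a history. Inequality (1.1) comes from the constraint of *increasing weights*, introduced by Argyros and Motakis [AM2] as a variant of the constraint on averages in [OS1, OS2]. Their paper is the closest to ours in method. Among other things it gives a second space that is universal for 1-unconditional bases, by way of Schreier families and a comparison with an auxiliary space. Norming sets of our type go back to Tsirelson [T], and we use the even and odd weights of Argyros and Deliyanni [AD]. The coding is that of [MR, GM]. Coefficients from the dual ball of the space to be represented were put into coded functionals in [AM1]. Our separated sequences are a form of the rapidly increasing sequences of [S, GM], and the plan of passing through a Main Lemma is that of [OS2]. What we add is a combination of these devices for which (1.1) suffices.

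## §2. Notation and two useful facts

Scalars are real. We write $c_{00}$ for the finitely supported sequences and $(e_p)$ for the unit vectors. An element $f\in c_{00}$ acts on $c_{00}$ by $f(x)=\sum_p f(p)x(p)$. The restriction of $x$ to $E\subseteq\mathbb N$ is $Ex$, and $\operatorname{ran}x$ is the smallest interval containing $\operatorname{supp}x$. For nonzero vectors, $x<y$ means $\max\operatorname{supp}x<\min\operatorname{supp}y$, and $N<x$ means $N<\min\operatorname{supp}x$. A *block basis* is a sequence $x_1<x_2<\cdots$, and a *block subspace* is the linear span of an infinite one.

A basis is *monotone* if its partial sum projections have norm one. Two bases $(u_q)_1^d$ and $(z_q)_1^d$ are *$\lambda$-equivalent* if the map $u_q\mapsto z_q$ and its inverse have norms with product at most $\lambda$. We say that $(u_q)_1^d$ is *block finitely represented* in $(y_k)$ if for each $\varepsilon>0$ it is $(1+\varepsilon)$-equivalent to a block basis of $(y_k)$. For an infinite basis this is required of each initial segment.

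The first fact reduces the finite monotone bases to countably many data.

**Lemma 2.1.** *Let $(u_q)_1^d$ be a normalized monotone basis and let $\varepsilon>0$. There is a finite set $\Phi\subseteq(\mathbb Q\cap[-1,1])^d$ such that, whenever $\|\sum\alpha_qu_q\|=1$,*

a) *$|\alpha_q|\le2$ for all $q$;*

b) *$|\sum_{q\le\ell}\beta_q\alpha_q|\le1$ for all $\beta\in\Phi$ and $\ell\le d$;*

c) *$\sum_{q\le d}\beta_q\alpha_q\ge1-\varepsilon$ for some $\beta\in\Phi$.*

*Proof.* Identify a functional with its values on $u_1,\dots,u_d$. The dual ball is then a convex body in $[-1,1]^d$. Let $\Phi$ be a finite $\varepsilon$-net of it, for the dual norm, consisting of rational points. This gives c), and monotonicity gives a) and b). ∎

The second fact produces vectors that gain little from being cut into pieces. It is a variant of James' blocking argument [J2], and takes the place of the $\ell_1$-averages of [S, GM].

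**Lemma 2.2.** *Let $(x_k)$ be a normalized block basis for some norm on $c_{00}$, and put $x_I=\sum_{k\in I}x_k$. Suppose that $\sup_L L^{-\gamma}\|x_{[1,L]}\|=\infty$ for every $\gamma<1$. Then for each $n$ there is a finite interval $I\neq\emptyset$ such that*

$$\sum_{r=1}^{\ell}|f_r(x_I)|\le3\|x_I\|$$

*whenever $\ell\le n$ and $f_1<\dots<f_\ell$ have dual norm at most one.*

*Proof.* Fix $0<\gamma<1$ with $n^{1-\gamma}\le2$. Take $L$ so large that

$$A=\max\{|I|^{-\gamma}\|x_I\|: I\text{ a nonempty subinterval of }[1,L]\}\ge2n,$$

and let $I$ attain the maximum. Thus $\|x_I\|=A|I|^\gamma\ge2n$.

The sets $I_r=\{k\in I:\operatorname{ran}x_k\subseteq\operatorname{ran}f_r\}$ are disjoint subintervals of $I$. If $k\in I\setminus I_r$ and $f_r(x_k)\ne0$, then $\operatorname{ran}x_k$ contains an endpoint of $\operatorname{ran}f_r$, so there are at most two such $k$. By Hölder's inequality,

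$$\sum_{r=1}^\ell|f_r(x_I)|\le\sum_{r=1}^\ell\big(A|I_r|^\gamma+2\big)\le An^{1-\gamma}|I|^\gamma+2n\le3\|x_I\|. \qquad ∎$$

## §3. The space $X$

Put $m_j=(j+2)!$ and $n_j=m_j^{\,j}$, with the convention $1/m_\infty=0$. Then $m_j\ge\max(6,j)$, and

$$\frac{m_j}{m_{j+1}}\le\frac1j,\qquad \frac{m_j}{n_j}\le\frac{n_{j-1}m_j}{n_j}=(j+2)^{1-j}\le\frac1j\qquad(j\ge2). \tag{3.1}$$

To each odd $j$ assign an integer $1\le d_j\le j$ and a finite nonempty set $\Phi_j\subseteq(\mathbb Q\cap[-1,1])^{d_j}$, in such a way that every possible pair $(d,\Phi)$ is assigned infinitely often. Since $d_j$ divides $n_j$, we can cut $\{1,\dots,n_j\}$ into $d_j$ consecutive intervals of equal length. Let $q_j(r)$ be the number of the interval containing $r$.

Consider the countably many tuples $(j,f_1,\dots,f_r)$, where $j$ is odd, $r\ge0$, and $f_1<\dots<f_r$ have rational coordinates. Fix an injection $\sigma$ from these tuples into the even positive integers such that

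$$\sigma(j,f_1,\dots,f_r)>n_j^2,\qquad\text{and}\qquad \sigma(j,f_1,\dots,f_r)>\max\operatorname{supp}f_r\ \text{ if }r\ge1. \tag{3.2}$$

We now define sets $K_j\subseteq c_{00}$ for $j\in\mathbb N\cup\{\infty\}$. Write

$$W_j=\{\pm Ef: f\in K_j,\ E\text{ an interval}\}.$$

The members of $W_j$ are said to have *weight* $j$; a functional may have several weights. A sequence $f_1<f_2<\cdots$ is *admissible* if $f_r\in W_{w_r}$ for some $w_r\in\mathbb N\cup\{\infty\}$ with $w_r>\max\operatorname{supp}f_{r-1}$ for $r\ge2$. Subsequences of admissible sequences are admissible.

**Definition.** The $K_j$ are the smallest sets with the following three properties.

1) $K_\infty=\{e_p:p\in\mathbb N\}$.

2) If $j$ is even and $(f_r)_1^{n_j}$ is admissible, then $\frac1{m_j}\sum_{r=1}^{n_j}f_r\in K_j$.

3) If $j$ is odd, $f_1<\dots<f_{n_j}$ satisfy $f_r\in W_{\sigma(j,f_1,\dots,f_{r-1})}$ for every $r$, and $\beta\in\Phi_j$, then $\frac1{m_j}\sum_{r=1}^{n_j}\beta_{q_j(r)}f_r\in K_j$.

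These sets are obtained by starting from 1) and applying 2) and 3) repeatedly. All functionals so produced have rational coordinates in $[-1,1]$, so 3) makes sense. By (3.2) the sequences in 3) are admissible. Hence for finite $j$ every $f\in W_j$ has the form

$$f=\frac1{m_j}\sum_{r=1}^{n_j}b_r\,Ef_r,\qquad |b_r|\le1,\quad E\text{ an interval},\quad (f_r)\text{ admissible}. \tag{3.3}$$

For $x\in c_{00}$, with $j$ ranging over $\mathbb N\cup\{\infty\}$, set

$$\|x\|_j=\sup_{f\in W_j}|f(x)|,\qquad \|x\|=\sup_j\|x\|_j,$$

$$\|x\|_X=\sup\Big\{|f([1,p]x)|: f\in\bigcup\nolimits_jK_j,\ p\in\mathbb N\Big\}.$$

Here $\|\cdot\|_\infty$ is the usual supremum norm. Every finite interval is a difference of two initial intervals, so

$$\|x\|_\infty\le\|x\|_X\le\|x\|\le2\|x\|_X,\qquad \|x\|\le\|x\|_{\ell_1}. \tag{3.4}$$

Let $X$ be the completion of $(c_{00},\|\cdot\|_X)$. The equivalent norm $\|\cdot\|$ is only an aid to computation.

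**Proposition 3.1.** *The sequence $(e_p)$ is a normalized monotone basis of $X$, and $X$ is reflexive.*

The first assertion is clear from the definition and (3.4). The second falls out of the proof of the Main Lemma, and is verified at the end of §4. Here is the main result.

**Theorem 3.2.** *Every finite monotone basis is block finitely represented in every infinite block basis of $(e_p)$ in $X$.*

We deduce it from the following lemma, which is proved in §4.

**Main Lemma 3.3.** *For each block subspace $Y$ there is a constant $C$ with the following property. For every even $w$ and every $N\in\mathbb N$ there are $x\in Y$ and $f\in W_w$ such that*

a) *$N<x$, $\operatorname{supp}f\subseteq\operatorname{ran}x$ and $f(x)=1$;*

b) *$\|x\|\le C$;*

c) *$\|x\|_i\le C(1/m_i+1/w)$ for all $i\in\mathbb N\setminus\{w\}$.*

Two estimates are needed both here and in §4. For $x\ne0$ put

$$\tau(x)=\sup\{\|x\|_w:\min\operatorname{supp}x<w\le\infty\}.$$

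**Lemma 3.4.** *For $0\ne x\in c_{00}$ and $j\in\mathbb N$,*

$$\text{a) }\ \|x\|_j\le\frac{\|x\|_{\ell_1}}{m_j},\qquad\qquad\text{b) }\ \|x\|_j\le\frac{\|x\|}{m_j}+n_j\tau(x).$$

*Proof.* Let $f$ be as in (3.3). Its coordinates are at most $1/m_j$ in modulus, which gives a). For b), only those $r$ with $\max\operatorname{supp}f_r\ge\min\operatorname{supp}x$ contribute to $f(x)$. For the first of them we use $|(Ef_r)(x)|\le\|x\|$. Each later one has $w_r>\min\operatorname{supp}x$ by admissibility, so $|(Ef_r)(x)|\le\tau(x)$. ∎

**Definition.** Let $j\ge2$. A block basis $(x_k)_1^{n_j}$ is *$(C,j)$-separated* if $n_j<x_1$, if $\|x_k\|\le C$ for all $k$, and if for each $i\in\mathbb N$ the inequality

$$\|x_k\|_i\le C\Big(\frac1{m_i}+\frac1{n_j}\Big)$$

fails for at most one $k$.

**Lemma 3.5.** *Let $(x_k)_1^{n_j}$ be $(C,j)$-separated, and let $x=\frac{m_j}{n_j}\sum a_kx_k$ with $|a_k|\le1$. Then $\|x\|\le2C$, and*

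$$\|x\|_i\le\frac{\|x\|}{m_i}+\frac{3C}{j}\qquad\text{for all } i\ne j,\text{ including }i=\infty. \tag{3.5}$$

*Proof.* Assume $x\neq0$. For $i\in\mathbb N$ the triangle inequality gives

$$\|x\|_i\le\frac{m_j}{n_j}\Big(C+n_jC\Big(\frac1{m_i}+\frac1{n_j}\Big)\Big)=C\Big(\frac{m_j}{m_i}+\frac{2m_j}{n_j}\Big). \tag{3.6}$$

This bound also holds for $i=\infty$, as the $x_k$ have disjoint supports. With (3.1) it yields $\|x\|_j\le2C$, and (3.5) for $i>j$.

If $w>\min\operatorname{supp}x$, then $1/m_w\le1/n_j$. So (3.6) also shows that $\tau(x)\le3Cm_j/n_j$. For $i<j$, Lemma 3.4 b) now gives

$$\|x\|_i\le\frac{\|x\|}{m_i}+3C\,\frac{n_{j-1}m_j}{n_j},$$

and (3.5) follows from (3.1). Finally, $\|x\|\le\max\{2C,\ \frac16\|x\|+\frac32C\}$, which forces $\|x\|\le2C$. ∎

*Proof of Theorem 3.2.* Let $Y$ be the span of the given block basis, and let $C$ be given by the Main Lemma. Let $(u_q)_1^d$ be a monotone basis, which we may assume normalized. Fix $0<\varepsilon<1$ and take $\Phi$ from Lemma 2.1. Choose an odd $j\ge3$ with

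$$(d_j,\Phi_j)=(d,\Phi)\qquad\text{and}\qquad 8dC/j\le\varepsilon.$$

Write $n=n_j$ and $q(r)=q_j(r)$.

Use the Main Lemma $n$ times to choose $n<x_1<\dots<x_n$ in $Y$ and functionals $f_k\in W_{w_k}$, where at step $k$ the weight is

$$w_k=\sigma(j,f_1,\dots,f_{k-1}).$$

The $w_k$ are distinct and exceed $n^2$. We have $\operatorname{supp}f_k\subseteq\operatorname{ran}x_k$, $f_k(x_k)=1$, $\|x_k\|\le C$, and

$$\|x_k\|_i\le C\Big(\frac1{m_i}+\frac1{n^2}\Big)\qquad\text{for } i\in\mathbb N\setminus\{w_k\}. \tag{3.7}$$

In particular $(x_k)$ is $(C,j)$-separated. Define a block basis in $Y$ by

$$z_q=\frac{d\,m_j}{n}\sum_{k:\ q(k)=q}x_k\qquad(q=1,\dots,d).$$

Let $\|\sum\alpha_qu_q\|=1$ and $z=\sum\alpha_qz_q$. It suffices to show that

$$1-\varepsilon\le\|z\|_X\le1+\varepsilon. \tag{3.8}$$

For $\beta\in\Phi$, the functional $\frac1{m_j}\sum\beta_{q(k)}f_k$ belongs to $K_j$ and takes the value $\sum\beta_q\alpha_q$ at $z$. The lower bound thus follows from Lemma 2.1 c). For the upper bound, let $g\in K_i$ and $P=[1,p]$.

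*Case 1: $i\ne j$.* Since $|\alpha_q|\le2$, Lemma 3.5 applies to $z/(2d)$. Together with (3.4) it gives

$$|g(Pz)|\le\|z\|_i\le\frac{\|z\|}6+\frac{6dC}j\le\frac{\|z\|_X}3+\varepsilon.$$

*Case 2: $i=j$.* Now $g=\frac1{m_j}\sum\beta_{q(r)}g_r$, where $\beta\in\Phi$, $g_r\in W_{v_r}$ and $v_r=\sigma(j,g_1,\dots,g_{r-1})$. Hence

$$g(Pz)=\sum_{r,k=1}^n\frac dn\,\beta_{q(r)}\alpha_{q(k)}\;g_r(Px_k), \tag{3.9}$$

and the coefficient of each $g_r(Px_k)$ is at most $2d/n$ in modulus. Let $t\in\{0,\dots,n\}$ be maximal such that $g_r=f_r$ for all $r\le t$.

Consider first the terms with $r>t$. As $\sigma$ is injective, $v_r=w_k$ is possible only for $r=k=t+1$, and for this pair $|g_r(Px_k)|\le C$. For all other pairs, (3.7) and $m_{v_r}\ge v_r>n^2$ give

$$|g_r(Px_k)|\le\|x_k\|_{v_r}\le2C/n^2.$$

So the terms with $r>t$ contribute at most $\frac{2d}n(C+2C)=6dC/n$ in modulus.

For $r\le t$ we have $g_r=f_r$, so only $k=r$ contributes. Let $s$ be the number of $r\le t$ with $\operatorname{ran}x_r\subseteq P$. Then $f_r(Px_r)$ equals $1$ for $r\le s$, is at most $C$ in modulus for $r=s+1$, and vanishes for $r>s+1$. Up to an error of $2dC/n$, these terms therefore add up to

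$$\frac dn\sum_{r\le s}\beta_{q(r)}\alpha_{q(r)}.$$

This number lies between two consecutive partial sums of $\sum_q\beta_q\alpha_q$, the empty sum included. By Lemma 2.1 b) its modulus is at most $1$. Altogether,

$$|g(Pz)|\le1+8dC/n\le1+\varepsilon.$$

The two cases give $\|z\|_X\le\max\{1+\varepsilon,\ \frac13\|z\|_X+\varepsilon\}$, and (3.8) follows. ∎

The same argument determines the asymptotic structure, in the sense of [MMT], of every block subspace $Y$. A normalized basis $(u_q)_1^d$ belongs to $\{Y\}_d$ if for each $\varepsilon>0$

$$\forall N_1\ \exists z_1\ \ \forall N_2\ \exists z_2\ \cdots\ \forall N_d\ \exists z_d$$

such that $z_q\in Y$, $\|z_q\|_X=1$, $N_q<z_q$, and $(z_q)_1^d$ is a block basis $(1+\varepsilon)$-equivalent to $(u_q)_1^d$.

**Corollary 3.6.** *For every block subspace $Y$ of $X$ and every $d$, the members of $\{Y\}_d$ are exactly the normalized monotone bases of length $d$.*

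*Proof.* Members of $\{Y\}_d$ are monotone because $(e_p)$ is. Conversely, in the proof above $j$ is fixed first, and the $x_k$ are then chosen one at a time, each as far out as we wish. So $z_q$ can be chosen after $N_q$ is named. By (3.8), $\big|\|z_q\|_X-1\big|\le\varepsilon$. Normalizing the $z_q$ therefore changes $\|z\|_X$ by at most $2d\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## §4. Proof of the Main Lemma

There are two steps. We first use Lemma 3.4 b) to get a lower estimate for a subsequence of any block basis. Through Lemma 2.2, this estimate yields separated sequences in every block subspace. The vector required by the Main Lemma is a multiple of the sum of such a sequence. In this section all norms refer to $\|\cdot\|$.

The first step is akin to the use of the $\alpha$-index in [ABM].

**Lemma 4.1.** *Let $(x_k)$ be a block basis with $\rho=\inf\|x_k\|>0$. After passing to a subsequence, there are $c>0$ and an admissible sequence $(f_k)$ such that $\operatorname{supp}f_k\subseteq\operatorname{ran}x_k$ and $f_k(x_k)>c$ for all $k$.*

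*Proof.* The quantities

$$c_J=\limsup_{k\to\infty}\ \sup_{J<w\le\infty}\|x_k\|_w$$

are nonincreasing in $J$. Suppose that $c_J\to0$. Then $\tau(x_k)\to0$, because $\min\operatorname{supp}x_k\to\infty$. Fix $J$ with $c_J<\rho$. For each large $k$ we have $\|x_k\|=\|x_k\|_i$ for some $i\le J$, and Lemma 3.4 b) gives

$$\tfrac56\rho\le\tfrac56\|x_k\|\le n_J\tau(x_k)\to0.$$

This is impossible, so there is $c>0$ with $c_J>c$ for all $J$.

Thus for every $J$ there are arbitrarily large $k$ such that $f(x_k)>c$ for some $f$ of weight greater than $J$. Restricting $f$ to $\operatorname{ran}x_k$ preserves both properties. Select the subsequence and the functionals recursively, taking for $J$ at each stage the maximum of the support of the last vector selected. ∎

For the subsequence so obtained, rule 2) of the definition shows that

$$\frac1{m_j}\sum_{k\in F}f_k\in K_j\qquad\text{whenever $j$ is even and }|F|=n_j. \tag{4.1}$$

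**Lemma 4.2.** *Every normalized block basis $(x_k)$ has a normalized block basis $(y_k)$, with nonnegative coefficients, such that for each $j\ge2$ every subsequence of $(y_k)$ contains a $(3,j)$-separated sequence.*

*Proof.* Pass to a subsequence as in Lemma 4.1. By (4.1), for even $j$ any $n_j$ of its terms have a sum of norm at least $cn_j/m_j=cn_j^{1-1/j}$. Hence Lemma 2.2 applies to each tail of the subsequence. Apply it to successive tails with $n=n_1,n_2,\dots$, and normalize the resulting vectors. In view of (3.3), we obtain $y_1<y_2<\cdots$ with

$$\|y_k\|_i\le3/m_i\qquad\text{for } i\le k.$$

Fix $j\ge2$ and put

$$F_k=\{i\in\mathbb N:\|y_k\|_i>3(1/m_i+1/n_j)\}.$$

This set is contained in $(k,\infty)$, and it is finite by Lemma 3.4 a). From any infinite set of indices we can therefore select $k_1<\dots<k_{n_j}$ such that $n_j<y_{k_1}$ and the sets $F_{k_r}$ are pairwise disjoint. Then $(y_{k_r})_{r=1}^{n_j}$ is $(3,j)$-separated. ∎

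*Proof of the Main Lemma 3.3.* Take $(y_k)$ in $Y$ as in Lemma 4.2. Pass to a subsequence for which Lemma 4.1 provides $c$ and $(f_k)$, and set $C=9/c$.

Given an even $w$ and $N\in\mathbb N$, choose a $(3,w)$-separated sequence $(y_k)_{k\in F}$ supported beyond $N$. Put

$$y=\frac{m_w}{n_w}\sum_{k\in F}y_k,\qquad f=\frac1{m_w}\sum_{k\in F}f_k.$$

Then $f\in W_w$ by (4.1), $\operatorname{supp}f\subseteq\operatorname{ran}y$, and $f(y)>c$. Lemma 3.5 gives $\|y\|\le6$ and $\|y\|_i\le6/m_i+9/w$ for $i\ne w$. So $x=y/f(y)$ and $f$ satisfy a), b) and c). ∎

*End of the proof of Proposition 3.1.* By James' theorem [J1], a space with a basis is reflexive if the basis is boundedly complete and shrinking. By (3.4) we may check both properties for $\|\cdot\|$.

Suppose that the partial sums $s_p=\sum_{\ell\le p}a_\ell e_\ell$ do not converge. Then there are intervals $E_1<E_2<\cdots$ such that the vectors $x_k=\sum_{\ell\in E_k}a_\ell e_\ell$ satisfy $\inf\|x_k\|>0$. Apply Lemma 4.1. For even $j$ and large $p$, a functional of the form (4.1) takes a value greater than $cn_j/m_j$ at $s_p$. Hence $(s_p)$ is unbounded, and the basis is boundedly complete.

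If the basis is not shrinking, there are a functional $x^*$ of norm one, $\delta>0$, and a normalized block basis $(x_k)$ with $x^*(x_k)\ge\delta$ for all $k$. Take $(y_k)$ from Lemma 4.2. The coefficients of each $y_k$ are nonnegative and, since $\|y_k\|=1$, sum to at least $1$. So $x^*(y_k)\ge\delta$. For each $j\ge2$, choose a $(3,j)$-separated sequence $(y_k)_{k\in F}$. Lemma 3.5 gives

$$\delta m_j\le x^*\Big(\frac{m_j}{n_j}\sum_{k\in F}y_k\Big)\le6,$$

which is false for large $j$. ∎
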